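# Cohomological integrality in higher depth and for arbitrary algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a cohomological integrality theorem for locally free representations of quivers over rings of truncated power series, in all ranks and all depths. It holds more generally for modules over any finitely generated algebra. The Borel–Moore homology of the stack of objects with a nilpotent endomorphism is a free supercommutative algebra. Its generators are given by finite-dimensional BPS cohomology groups, whose Frobenius traces count absolutely indecomposable objects. This is a special case of a decomposition theorem for quotient stacks which needs no smoothness, no symmetry and no good moduli space.

We then show that BPS cohomology computes the cohomology of generic fibers of moment maps in higher depth, and we relate it to the zero fiber by a spectral sequence. We also obtain new positivity theorems. One of them contains both Kac's positivity conjecture and Vernet's theorem on toric Kac polynomials in higher depth.

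## 1 Introduction

Let $Q$ be a quiver. Kac [Kac83] showed that the number $A_{Q,\mathbf d}$ of absolutely indecomposable $\mathbf d$-dimensional representations of $Q$ over $\mathbb F_q$ is a polynomial in $q$, and he conjectured that its coefficients are non-negative. This was proved in [CBVB04] for indivisible $\mathbf d$ and in [HLRV13] in general. Davison [Dav18, Dav23] later gave a structural explanation. If $\mu_{Q,\mathbf d}$ is the moment map and $\mathbb L=\mathrm H_c^\bullet(\mathbb A^1)$, there is a PBW, or integrality, isomorphism
$$\bigoplus_{\mathbf d}\mathrm H_c^\bullet\big([\mu_{Q,\mathbf d}^{-1}(0)/\mathrm{GL}(\mathbf d)]\big)\otimes\mathbb L^{\langle\mathbf d,\mathbf d\rangle}\simeq\mathrm{Sym}\Big(\bigoplus_{\mathbf d\neq0}\mathrm{BPS}_{\mathbf d}\otimes\mathbb L\otimes\mathrm H_c^\bullet(\mathrm B\mathbb G_m)\Big),\tag{1}$$
where $\mathrm{BPS}_{\mathbf d}$ is finite-dimensional with Poincaré polynomial $A_{Q,\mathbf d}$.

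Vernet [Ver23] considered the counts $A_{Q,\mathbf r,\alpha}$ of locally free, absolutely indecomposable representations of rank $\mathbf r$ over $\mathcal O_\alpha=k[t]/(t^\alpha)$, introduced in [HLRV24]. He proved the numerical form of (1) in every depth $\alpha$. When all $r_i\le1$, he proved (1) itself and the positivity of $A_{Q,\mathbf r,\alpha}$. He asked whether these structures extend to higher rank; see also [Ver24]. In particular, no analog of $\mathrm{BPS}_{\mathbf d}$ was available there. The usual construction does not apply, because automorphism groups of closed points are not reductive and Hall correspondences are not proper.

In this paper we construct BPS cohomology and prove a PBW theorem in all ranks and depths. We replace the Hall product by a product which makes eigenvalues of endomorphisms collide. This uses nothing about the category except direct sums, so the result holds far beyond quivers.

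**A PBW theorem for linear moduli problems.** We work with $\ell$-adic cohomology over a perfect field $k$. Linear moduli problems are defined in Section 2.2. They include modules over any finitely generated algebra, locally free representations of quivers over $\mathcal O_\alpha$ or of quivers with multiplicities, and semistable objects of a fixed slope. Let $\mathfrak N_{\mathbf r}$ be the stack of objects of rank $\mathbf r$ equipped with a nilpotent endomorphism.

**Theorem 1.1.** *For every linear moduli problem, $\mathcal H=\bigoplus_{\mathbf r}\mathrm H^{\mathrm{BM}}_\bullet(\mathfrak N_{\mathbf r})$ carries a canonical product which makes it a free supercommutative algebra. There are canonical finite-dimensional graded Galois modules $\mathrm{BPS}_{\mathbf r}$ such that*
$$(\mathcal H_+/\mathcal H_+^2)_{\mathbf r}^\vee\simeq\mathrm{BPS}_{\mathbf r}\otimes\mathrm H_c^\bullet(\mathrm B\mathbb G_m),$$
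*where $\mathcal H_+$ is the augmentation ideal. Hence*
$$\bigoplus_{\mathbf r}\mathrm H_c^\bullet(\mathfrak N_{\mathbf r})\simeq\mathrm{Sym}\Big(\bigoplus_{\mathbf r\ne0}\mathrm{BPS}_{\mathbf r}\otimes\mathrm H_c^\bullet(\mathrm B\mathbb G_m)\Big),$$
*Galois-equivariantly after taking the associated graded of a canonical filtration. If $k=\mathbb F_q$, the number of absolutely indecomposable objects of rank $\mathbf r$ over $\mathbb F_{q^n}$ is*
$$A_{\mathbf r}(q^n)=\sum_j(-1)^j\,\mathrm{Tr}\big(\mathrm{Frob}^n,\mathrm{BPS}^j_{\mathbf r}\big).$$

The counts $A_{\mathbf r}$ are not assumed to be polynomial.

**Jet spaces of preprojective stacks.** Now take locally free representations of $Q$ over $\mathcal O_\alpha$. Let $G_{\mathbf r}=\mathrm{GL}(\mathbf r,\mathcal O_\alpha)$, let $\mu_{Q,\mathbf r,\alpha}$ be the moment map and $\langle\bullet,\bullet\rangle$ the Euler form.

**Theorem 1.2.** *Let $k=\mathbb F_q$, $\lambda\in k^{Q_0}$ and $\mathfrak M^\lambda_{\mathbf r}=[\mu_{Q,\mathbf r,\alpha}^{-1}(t^{\alpha-1}\lambda)/G_{\mathbf r}]$.*

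1. *If $\mathbf r\ne0$, $\lambda\cdot\mathbf r=0$ and $\lambda\cdot\mathbf r'\neq0$ for all $0<\mathbf r'<\mathbf r$, then*
$$\mathrm H_c^\bullet(\mathfrak M^\lambda_{\mathbf r})\simeq\mathrm{BPS}_{\mathbf r}\otimes\mathbb L^{1-\alpha\langle\mathbf r,\mathbf r\rangle}\otimes\mathrm H_c^\bullet(\mathrm B\mathbb G_m).$$
2. *For every $\lambda$, including $\lambda=0$, there is a Frobenius-equivariant spectral sequence*
$$\mathrm{Sym}\Big(\bigoplus_{\mathbf r\ne0,\ \lambda\cdot\mathbf r=0}\mathrm{BPS}_{\mathbf r}\otimes\mathbb L\otimes\mathrm H_c^\bullet(\mathrm B\mathbb G_m)\Big)\Longrightarrow\bigoplus_{\mathbf r}\mathrm H_c^\bullet(\mathfrak M_{\mathbf r}^\lambda)\otimes\mathbb L^{\alpha\langle\mathbf r,\mathbf r\rangle}.$$
*It degenerates in rank $\mathbf r$ if $\mathrm{BPS}_{\mathbf r'}$ is pure for all $\mathbf r'\le\mathbf r$.*

**Positivity results.** Theorem 1.1 reduces positivity of $A_{\mathbf r}$ to purity of $\mathfrak N_{\mathbf r}$. This can often be read off from the Jordan form of the endomorphism.

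**Theorem 1.3.** *Let $Q$ be any quiver. In each of the following cases, $\mathrm{BPS}_{\mathbf r}$ is pure of Tate type, and $A_{\mathbf r}$ is a polynomial in $q$ with non-negative integer coefficients, independent of the characteristic.*

1. *Semistable representations of $Q$, for any slope stability and any dimension vector.*
2. *Locally free representations of $Q$ with multiplicities $(m_i)$, provided that $r_i\le1$ whenever $m_i>1$, and that every arrow has two ends of equal multiplicity or an end of multiplicity $1$.*
3. *Locally free representations of $Q$ over $\mathcal O_2$ with all $r_i\le2$.*

Case 2 gives Kac's positivity conjecture when all $m_i=1$, and Vernet's theorem when all $m_i=\alpha$. Our proof of the former uses neither character sums nor the decomposition theorem. Case 3 proves the positivity conjecture of [Ver23] in a non-toric range, for all quivers.

**Beyond linear moduli problems.** Theorem 1.1 follows from a statement about a quotient stack $[Y/G]$. Let $\mathfrak N$ classify points of $[Y/G]$ with a nilpotent element in the Lie algebra of their stabilizer. The roots and weights of the action cut out finitely many subtori $S$ of a maximal torus, which we call flats. They are permuted by the Weyl group $W$.

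**Theorem 1.4.** *Let $(G,E,Y,\Phi)$ be a datum as in Section 2.3. Then $\mathrm H_c^\bullet(\mathfrak N)$ has a canonical finite filtration whose associated graded is*
$$\Big(\bigoplus_S\overline H_S^\vee\Big)^W,\qquad\text{where }\ \overline H_S^\vee\simeq\mathrm{BPS}_S\otimes\mathrm H_c^\bullet(\mathrm BS)$$
*and each $\mathrm{BPS}_S$ is finite-dimensional.*

In characteristic zero, this covers every stack of finite type with affine stabilizers and the resolution property, by [Tot04, Gro17].

**Related work and open questions.** The integrality theorems of [Efi12, DM20, Hen24, BDIKP25] assume a good moduli space and a symmetry condition. They concern smooth stacks, vanishing cycles or symplectic stacks. Nilpotent versions for preprojective algebras and 2-Calabi–Yau categories appear in [JN26, DHKSV26]. In particular, [JN26] shows that the loop-nilpotent cohomological Hall algebra is supercommutative at $\hbar=0$. We have not compared that product with ours.

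Counting indecomposables through nilpotent endomorphisms is due to Hua [Hua00], Schiffmann [Sch16] and Mozgovoy [Moz19]. Factorization over the space of eigenvalues is central to [Dav23, KV23], and Lemma 3.1 is a form of the Jordan decomposition for loop spaces [Che20]. Studying equivariant cohomology through its support goes back to Quillen [Qui71]. Injectivity of certain specialization maps after localization is proved in [Cao26].

We do not settle the positivity conjecture of [Ver23] in general, and we do not know whether the spectral sequence of Theorem 1.2 always degenerates. For general quotient stacks the corresponding spectral sequence does not (Example 3.8), so nilpotency is essential in Theorem 1.4. Nor do we construct a Lie bracket on BPS cohomology. See [GLS17, HJV26, Fei26] for the Lie theory of quivers with multiplicities.

**Plan of the paper.** Section 2 fixes notation. Theorem 1.4 is proved in Section 3, Theorems 1.1 and 1.2 in Section 4, and Theorem 1.3 in Section 5.

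## 2 Preliminaries

### 2.1 Equivariant cohomology

Let $\mathbb E=\overline{\mathbb Q}_\ell$, with $\ell$ invertible in $k$. We write $\mathrm H_c^\bullet(\mathfrak X)$ for the compactly supported cohomology of $\mathfrak X_{\bar k}$ with coefficients in $\mathbb E$, and $\mathrm H^{\mathrm{BM}}_\bullet(\mathfrak X)$ for its graded dual. Thus $\mathrm H_c^\bullet(\mathrm B\mathbb G_m)=\bigoplus_{n\ge1}\mathbb L^{-n}$. Symmetric powers follow the Koszul sign rule. All schemes and stacks are taken with their reduced structure.

For quotient stacks these groups are defined by Borel approximation [EG98]. So are the sheaves $R^jf_!\mathbb E$, for a map $f$ from a quotient stack to a variety. These sheaves are constructible and commute with base change. We use the following standard facts, for a connected linear algebraic group $G$ acting on a variety $V$.

* **(E1)** Passing to the total space of an affine fibration only multiplies $\mathrm H_c^\bullet$ by a power of $\mathbb L$. The same holds if $G=K\ltimes U$, with $U$ connected unipotent, is replaced by $K$.
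* **(E2)** $\mathrm H^{\mathrm{BM}}_\bullet([V/G])$ is a finitely generated module over $\mathrm H^\bullet(\mathrm BG)$.
* **(E3)** If $L$ is the centralizer of a subtorus of $G$, smooth pullback gives an isomorphism, up to shift and twist (Leray–Hirsch):
$$\mathrm H^\bullet(\mathrm BL)\otimes_{\mathrm H^\bullet(\mathrm BG)}\mathrm H^{\mathrm{BM}}_\bullet([V/G])\simeq\mathrm H^{\mathrm{BM}}_\bullet([V/L]).$$

A specialization of geometric points $\eta\rightsquigarrow s$ gives a map of stalks $\mathcal F_s\to\mathcal F_\eta$, functorial in the sheaf $\mathcal F$. We call its transpose the *specialization map*.

Let $k=\mathbb F_q$. A graded Galois module is *pure* if the Frobenius eigenvalues in degree $j$ have absolute value $q^{j/2}$. It is *pure Tate* if it is concentrated in even degrees and the only eigenvalue in degree $2j$ is $q^j$. Both classes are stable under subquotients, extensions and tensor products. In particular, if all strata of a finite stratification have pure Tate cohomology, then so does the total space, and Betti numbers add.

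### 2.2 Linear moduli problems

Let $Q$ be a quiver. For each vertex $i$, fix a finite-dimensional commutative local $k$-algebra $R_i$ with residue field $k$. For $\mathbf r\in\mathbb Z_{\ge0}^{Q_0}$, put
$$G_{\mathbf r}=\prod_i\mathrm{GL}(r_i,R_i),\qquad E_{\mathbf r}=\bigoplus_{a:i\to j}\mathrm{Hom}_k(R_i^{r_i},R_j^{r_j}).$$
We view $G_{\mathbf r}$ as a connected algebraic group over $k$.

**Definition 2.1.** A *linear moduli problem* is a family of $G_{\mathbf r}$-stable locally closed subvarieties $Y_{\mathbf r}\subseteq E_{\mathbf r}$, with $Y_0$ a point, satisfying the following condition on geometric points: $y\oplus y'\in Y_{\mathbf r+\mathbf r'}$ if and only if $y\in Y_{\mathbf r}$ and $y'\in Y_{\mathbf r'}$.

Its objects are the points of the $Y_{\mathbf r}$. Its morphisms are tuples of $R_i$-linear maps commuting with the arrows.

**Example 2.2.** Modules over a finitely generated algebra are obtained with one vertex, $R=k$, and $Y_{\mathbf r}$ cut out by the relations. For a quiver with multiplicities $(m_i)$, take $R_i=\mathcal O_{m_i}$ and require each arrow $i\to j$ to be linear over $\mathcal O_{\gcd(m_i,m_j)}$ [Yam10, GLS17]. Constant multiplicity $\alpha$ gives the setting of [Ver23].

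The Lie algebra $\mathfrak g_{\mathbf r}$ acts on $E_{\mathbf r}$, and $\xi\cdot y=0$ means that $\xi$ is an endomorphism of $y$. Let $\mathfrak I_{\mathbf r}$ be the quotient of $\{(\xi,y)\in\mathfrak g_{\mathbf r}\times Y_{\mathbf r}:\xi\cdot y=0\}$ by $G_{\mathbf r}$. Then $\mathfrak N_{\mathbf r}\subseteq\mathfrak I_{\mathbf r}$ is the locus where $\xi$ is nilpotent.

Suppose $k=\mathbb F_q$. Over the finite extensions of $k$, the objects form additive, idempotent complete categories with finite-dimensional Hom spaces, and they satisfy Galois descent. So they form a linear stack in the sense of [Moz19]. The main theorem of [Moz19, §4], applied to endomorphisms with eigenvalues in $\{0\}$, states that
$$\sum_{\mathbf r}\#\mathfrak N_{\mathbf r}\cdot t^{\mathbf r}=\mathrm{Exp}\Big(\sum_{\mathbf r\neq0}\frac{A_{\mathbf r}}{q-1}\,t^{\mathbf r}\Big).\tag{2}$$
Here a count is the sequence of its values over all $\mathbb F_{q^n}$. The plethystic exponential is formed with the Adams operations $\psi_m((a_n)_n)=(a_{mn})_n$ and $\psi_m(t^{\mathbf r})=t^{m\mathbf r}$.

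### 2.3 Quotient stacks and flats

Let $G=\prod_i\mathrm{GL}(r_i,R_i)$ as above. Let $T\subseteq\prod_i\mathrm{GL}(r_i,k)\subseteq G$ be the diagonal torus, $W=\prod_i\mathfrak S_{r_i}$ and $\mathfrak c=\mathfrak t/W$. There is a map $\mathfrak g\to\mathfrak c$, which sends $\xi$ to the characteristic polynomials of the reductions $\bar\xi_i\in\mathfrak{gl}(r_i,k)$.

**Definition 2.3.** A *datum* $(G,E,Y,\Phi)$ consists of such a group $G$, a finite-dimensional representation $E$, a $G$-stable locally closed subvariety $Y\subseteq E$, and a finite $W$-stable set $\Phi$ of non-zero characters of $T$. We require that:

* $\Phi$ contains the non-zero weights of $\mathfrak g\oplus E$;
* every subset of $\Phi$ has the same rank over $k$ as over $\mathbb Q$.

The second condition is automatic in characteristic zero.

A *flat* is a subtorus $S\subseteq T$ which is the identity component of the common kernel of a subset of $\Phi$. Let $\mathfrak s$ be its Lie algebra and $\Phi_S=\{\phi\in\Phi:\phi|_S=1\}$. By the rank condition, $\mathfrak t$ is the disjoint union of the strata
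$$\mathfrak s^\circ=\{s\in\mathfrak t:\ d\phi(s)=0\iff\phi\in\Phi_S\},$$
and $\mathfrak s^\circ$ is open and dense in $\mathfrak s$. Likewise, $\mathfrak t_{\mathbb E}=X_*(T)\otimes\mathbb E$ is the disjoint union of strata $\mathfrak s_{\mathbb E}^\circ$, indexed by the same flats.

The centralizer $L_S$ of $S$ is a block diagonal subgroup of $G$, of the same form as $G$. Its Weyl group $W_S$ is the stabilizer in $W$ of every point of $\mathfrak s^\circ$ and of $\mathfrak s^\circ_{\mathbb E}$. The tuple $(L_S,E^S,Y^S,\Phi_S)$ is again a datum, whose flats are the flats containing $S$. We call it *the datum of $S$*. Put $\mathfrak c_S=\mathfrak t/W_S$ and
$$X_S=\{(\xi,y)\in\mathfrak l_S\times Y^S:\xi\cdot y=0\},\qquad\chi_S:\mathfrak I_S=[X_S/L_S]\to\mathfrak c_S,\qquad\mathfrak N_S=\chi_S^{-1}(0),$$
$$\mathcal K_S=\bigoplus_jR^j\chi_{S!}\mathbb E,\qquad H_S=\mathrm H^{\mathrm{BM}}_\bullet(\mathfrak N_S),\qquad\Lambda_S=\mathrm H^\bullet(\mathrm BL_S)=\mathbb E[\mathfrak t_{\mathbb E}]^{W_S}.$$
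The smallest flat $S_0$ has $L_{S_0}=G$ and $Y^{S_0}=Y$. For this flat we drop the subscript. Note that $X_S$ is the fixed locus of $S$ in $X$.

## 3 Integrality for quotient stacks

We fix a datum. All the maps defined in this section, apart from the isomorphisms between completions, are Galois-equivariant by construction. We may therefore check their properties over $\bar k$.

### 3.1 Specialization maps

Let $U_S\subseteq\mathfrak t$ be the open set where $d\phi\neq0$ for all $\phi\in\Phi\setminus\Phi_S$. Thus $\mathfrak s^\circ=\mathfrak s\cap U_S$.

**Lemma 3.1.** *The inclusion $X_S\subseteq X$ and the map $(\xi,y,s)\mapsto(\xi+s,y,s)$ induce isomorphisms*
$$\mathfrak I_S\times_{\mathfrak c_S}U_S\simeq\mathfrak I\times_{\mathfrak c}U_S,\qquad\mathfrak N_S\times\mathfrak s\simeq\mathfrak I_S\times_{\mathfrak c_S}\mathfrak s.$$

*Proof.* Let $(\xi,y,s)$ be a point of $X\times_{\mathfrak c}U_S$ with values in a $k$-algebra $C$. The characteristic polynomial of $\bar\xi_i$ is $\prod_\beta P_\beta$, where $\beta$ runs over the blocks of $L_S$ at $i$ and $P_\beta(z)=\prod_{a\in\beta}(z-s_a)$. Since $s\in U_S$, the $P_\beta$ are pairwise comaximal. By Cayley–Hamilton, a power of their product kills $\xi_i$. Hence $(R_i\otimes C)^{r_i}$ is the direct sum of the generalized kernels of the $P_\beta(\xi_i)$, and these are projective of rank $\#\beta$.

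This defines a $G$-equivariant morphism $X\times_{\mathfrak c}U_S\to G/L_S$. Its fiber over the base point consists of the triples for which $\xi$ lies in $\mathfrak l_S$ and has the same image as $s$ in $\mathfrak c_S$.

For such a triple, write $E=E^S\oplus E'$ as an $L_S$-module. The eigenvalues of $\xi$ on $E'$ are of the form $d\phi(s)$ with $\phi\in\Phi\setminus\Phi_S$, so they are non-zero. Thus $\xi\cdot y=0$ forces $y\in Y^S$. The fiber is therefore $X_S\times_{\mathfrak c_S}U_S$, which proves the first isomorphism.

The second holds because $\mathfrak s$ is central in $\mathfrak l_S$ and acts by zero on $E^S$. ∎

We also write $\mathcal K$ for the pullback of $\mathcal K$ to $\mathfrak t$. By Lemma 3.1, its restriction to $\mathfrak s^\circ$ is the constant sheaf $\underline{H_S^\vee}$. Since $\mathfrak s$ is smooth, the underived direct image of a constant sheaf from $\mathfrak s^\circ$ to $\mathfrak s$ is constant. So there is a unique morphism
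$$\gamma_S:\mathcal K|_{\mathfrak s}\to\underline{H_S^\vee}$$
extending the trivialization on $\mathfrak s^\circ$.

Let $S\subseteq S'$ be flats. The restriction of $\gamma_{S'}$ to $\mathfrak s^\circ$ is a morphism of constant sheaves on a connected variety. It is thus a linear map $H_S^\vee\to H_{S'}^\vee$, and we denote its transpose by
$$m_S^{S'}:H_{S'}\to H_S.$$
Permutation matrices give maps $w:H_S\to H_{wS}$, which define an action of $W$ on $\bigoplus_SH_S$. The group $W_S$ acts trivially on $H_S$, since it acts through elements of $L_S$.

**Proposition 3.2.** *Let $S\subseteq S'\subseteq S''$ be flats.*

1. *The map $m_S^{S'}$ is the specialization map of $\mathcal K$ for every specialization from a geometric point of $\mathfrak s'^\circ$ to a geometric point of $\mathfrak s^\circ$.*
2. *We have $m_S^{S'}m_{S'}^{S''}=m_S^{S''}$, and $w\,m_S^{S'}=m_{wS}^{wS'}w$ for $w\in W$.*
3. *The map $m_{S'}^{S''}$ is unchanged if it is computed in the datum of $S$.*
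4. *The map $m_S^{S'}$ is $\Lambda_S$-linear.*

*Proof.* 1. Maps between stalks commute with $\gamma_{S'}$, and they are the identity for a constant sheaf.

2. The morphisms $\gamma_{S''}|_{\mathfrak s'}$ and $(m_{S'}^{S''})^\vee\circ\gamma_{S'}$ have constant target and agree on $\mathfrak s'^\circ$. Hence they are equal, and restricting to $\mathfrak s^\circ$ gives the first formula. The second holds because the maps $\mathfrak N_S\times\mathfrak s\to\mathfrak I$ are compatible with permutation matrices, which act trivially on the stack $\mathfrak I$.

3. By Lemma 3.1, $\mathcal K$ and $\mathcal K_S$ have isomorphic pullbacks to $U_S$. The set $U_S$ contains $\mathfrak s'^\circ$ and $\mathfrak s''^\circ$, and the isomorphism respects the trivializations there.

4. Compute the map in the datum of $S$. There $\Lambda_S$ acts on the sheaf $\mathcal K_S$ by cup product. ∎

We can now define a decreasing filtration of $H_S$, and its first non-trivial quotient:
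$$F^pH_S=\sum_{S'\supseteq S,\ \dim S'\ge p}\mathrm{Im}\big(m_S^{S'}\big),\qquad\overline H_S=H_S/F^{\dim S+1}H_S.$$
Note that $F^pH_S=H_S$ for $p\le\dim S$.

### 3.2 Localization

So far flats have recorded eigenvalues of endomorphisms. We now use the same flats to record equivariant parameters.

For $x\in\mathfrak t_{\mathbb E}$ and a finitely generated $\Lambda_S$-module $M$, let $M^\wedge_x$ be the completion of $M$ at the image of $x$. This functor is exact. If $x\in\mathfrak s^\circ_{\mathbb E}$, its stabilizer in $W$ is $W_S$, and so $\Lambda^\wedge_x=(\Lambda_S)^\wedge_x$.

**Lemma 3.3.** *Let $x\in\mathfrak s^\circ_{\mathbb E}$. There is an isomorphism of $\Lambda^\wedge_x$-modules $H^\wedge_x\simeq(H_S)^\wedge_x$ which identifies $(F^pH)^\wedge_x$ with $(F^pH_S)^\wedge_x$ for every $p$.*

*Proof.* For a geometric point $c$ of $\mathfrak c$, let $X_{S,c}\subseteq X_c$ be the fibers of $X_S\subseteq X$ over $c$. Consider the maps
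$$\mathrm H^{\mathrm{BM}}_\bullet([X_{S,c}/L_S])\longrightarrow\mathrm H^{\mathrm{BM}}_\bullet([X_c/L_S])\xleftarrow{\ \sim\ }\Lambda_S\otimes_\Lambda\mathrm H^{\mathrm{BM}}_\bullet([X_c/G]),$$
given by pushforward and by (E3).

Let $E''$ be the sum of the non-trivial $S$-weight spaces of $\mathfrak g\oplus E$. The projection to $E''$ is a nowhere vanishing equivariant section on $X_c\setminus X_{S,c}$. So the Euler class $e\in\Lambda_S$ of $E''$ kills the equivariant homology of this open set. The class $e$ is a product of elements of $\Phi\setminus\Phi_S$, hence $e(x)\neq0$. By the long exact sequence, the first map becomes an isomorphism after completion at $x$. We obtain
$$\mathrm H^{\mathrm{BM}}_\bullet([X_{S,c}/L_S])^\wedge_x\simeq\mathrm H^{\mathrm{BM}}_\bullet([X_c/G])^\wedge_x.\tag{3}$$

Pushforward, smooth pullback and cap products are transposed to morphisms of sheaves on $\mathfrak c$, namely restriction, trace and cup products. So (3) commutes with specialization in $c$. For $c=0$, it is the isomorphism in the statement.

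Now let $S'$ be any flat and $\eta$ a geometric generic point of $\mathfrak s'$. Choose a specialization $\eta\rightsquigarrow0$ and let $c$ be the image of $\eta$ in $\mathfrak c$. On the right-hand side of (3), the specialization map is the completion of $m_{S_0}^{S'}$.

On the left-hand side, the relevant sheaf is the direct image of $\mathcal K_S$ under the finite map $\mathfrak c_S\to\mathfrak c$. This map has a single point above $0$. The points above $c$ are the images of the $w\eta$, for $w\in W$. In the datum of $S$, the point $w\eta$ lies in the stratum of $wS'\vee S$, the smallest flat containing $wS'$ and $S$. By Proposition 3.2, the image of the specialization map is the completion of $\sum_w\mathrm{Im}(m_S^{wS'\vee S})$.

Sum these images over all $S'$ of dimension at least $p$. On the right we get $F^pH$. On the left we get $F^pH_S$, because $\dim(wS'\vee S)\ge\dim S'$ and because $S'\vee S=S'$ when $S'\supseteq S$. ∎

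**Lemma 3.4.** *Let $S$ be a flat of dimension $p$.*

1. *The $\Lambda_S$-module $\overline H_S$ is supported on the image of $\mathfrak s_{\mathbb E}$.*
2. *We have $\overline H_S^\vee\simeq\mathrm{BPS}_S\otimes\mathrm H_c^\bullet(\mathrm B\mathbb G_m)^{\otimes p}$, for a canonical finite-dimensional graded Galois module $\mathrm{BPS}_S$.*
3. *The support of any non-zero $\Lambda$-submodule of $\overline H_S$ is the whole image of $\mathfrak s_{\mathbb E}$ in $\operatorname{Spec}\Lambda$.*

*Proof.* 1. In the datum of $S$, a point $x\notin\mathfrak s_{\mathbb E}$ lies in the stratum of a flat $S'\supsetneq S$. Since $\dim S'>p$, we have $F^{p+1}H_{S'}=H_{S'}$. Lemma 3.3, applied to the datum of $S$, gives $(\overline H_S)^\wedge_x=0$.

2. The torus $S$ is central in $L_S$ and acts trivially on $X_S$. Choose $p$ characters of $L_S$ whose restrictions form a basis of $X^*(S)\otimes\mathbb Q$; determinants of suitable blocks will do. Let $u_1,\dots,u_p\in\Lambda_S$ be their Chern classes. The resulting map
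$$[X_S/L_S]\to[X_S/(L_S/S)]\times(\mathrm B\mathbb G_m)^p$$
is a gerbe under a finite diagonalizable group. Hence $\mathcal K_S\simeq\mathcal K'_S\otimes\mathrm H_c^\bullet(\mathrm B\mathbb G_m)^{\otimes p}$, where $\mathcal K'_S$ is defined like $\mathcal K_S$ with $L_S/S$ in place of $L_S$.

Specialization maps only act on the first factor. This gives the stated formula, where $\mathrm{BPS}_S\subseteq(\mathcal K_S')_0$ consists of the germs that vanish outside the image of $\mathfrak s$. In particular, $\overline H_S$ is free over $\mathbb E[u_1,\dots,u_p]$, of rank $\dim\mathrm{BPS}_S$.

By 1 and (E2), $\overline H_S$ is a finitely generated $\Lambda_S$-module killed by a power of the ideal of $\mathfrak s_{\mathbb E}$. The $u_j$ restrict to coordinates on $\mathfrak s_{\mathbb E}$. So $\overline H_S$ is finite over $\mathbb E[u_1,\dots,u_p]$, and $\mathrm{BPS}_S$ is finite-dimensional.

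3. A $\Lambda$-submodule has the same annihilator in $\Lambda$ as the $\Lambda_S$-submodule it generates. If the latter is non-zero, it is torsion-free over $\mathbb E[u_1,\dots,u_p]$, so its support has dimension $p$. Since $\Lambda_S$ is finite over $\Lambda$, its support in $\operatorname{Spec}\Lambda$ also has dimension $p$. This support is closed in the image of $\mathfrak s_{\mathbb E}$, which is irreducible of dimension $p$. ∎

### 3.3 The integrality isomorphism

**Theorem 3.5.** *For every $p$, the maps $m_{S_0}^S$ induce an isomorphism*
$$\Big(\bigoplus_{\dim S=p}\overline H_S\Big)_W\xrightarrow{\ \sim\ }F^pH/F^{p+1}H.$$

*Proof.* By Proposition 3.2 the map is well defined and $\Lambda$-linear, and it is surjective by the definition of $F^p$. Call its source $M$ and its kernel $K$, and suppose that $K\neq0$.

Identify coinvariants with invariants. Then $K$ has a non-zero projection to some $\overline H_S$. By Lemma 3.4(3), we have $K^\wedge_x\neq0$ for any $x\in\mathfrak s^\circ_{\mathbb E}$. Fix such an $x$.

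We first compute $M^\wedge_x$. Let $S'$ be a flat of dimension $p$. By Lemma 3.4(1), the completion of $\overline H_{S'}$ at $x$, as a $\Lambda$-module, is the direct sum of the completions of the $\Lambda_{S'}$-module $\overline H_{S'}$ at the points of $\mathfrak s'_{\mathbb E}\cap Wx$. A point $wx$ lies on exactly one flat of dimension $p$, namely $wS$. So the completion of $\bigoplus_{\dim S'=p}\overline H_{S'}$ is
$$\bigoplus_{w\in W/W_S}(\overline H_{wS})^\wedge_{wx}.$$
The group $W$ permutes these summands transitively, and $W_S$ acts trivially on the summand with $w=1$. Therefore $M^\wedge_x\simeq(\overline H_S)^\wedge_x$.

On the other hand, Lemma 3.3 gives
$$(F^pH/F^{p+1}H)^\wedge_x\simeq(F^pH_S/F^{p+1}H_S)^\wedge_x=(\overline H_S)^\wedge_x.$$
After completion, our map is thus a surjection between two isomorphic finitely generated modules over the Noetherian ring $\Lambda^\wedge_x$. Such a surjection is injective. Hence $K^\wedge_x=0$, a contradiction. ∎

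Theorem 1.4 is the dual of Theorem 3.5, combined with Lemma 3.4(2).

### 3.4 Arbitrary endomorphisms

We now describe the whole sheaf $\mathcal K$ on $\mathfrak c$. Let $\pi_S:\mathfrak s\to\mathfrak c$ be the projection. Let $\mathcal K_{\le p}\subseteq\mathcal K$ be the subsheaf of sections supported on the images of the flats of dimension at most $p$.

**Proposition 3.6.** *There is a canonical isomorphism*
$$\mathcal K_{\le p}/\mathcal K_{\le p-1}\simeq\Big(\bigoplus_{\dim S=p}\pi_{S*}\underline{\overline H_S^\vee}\Big)^W.$$

*Proof.* Let $s\in\mathfrak s^\circ$. The map $\mathfrak t\to\mathfrak c$ is finite and flat, so generizations of the image of $s$ lift to generizations of $s$. These lie in the strata of the flats containing $S$, and all such strata occur. By Proposition 3.2(1), the stalk of $\mathcal K_{\le p}$ at the image of $s$ is the annihilator of $F^{p+1}H_S$ in $H_S^\vee$.

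In particular, if $\dim S'=p$, then $\gamma_{S'}$ maps $\mathcal K_{\le p}|_{\mathfrak s'}$ into the constant sheaf with value $\overline H_{S'}^\vee$, and it kills $\mathcal K_{\le p-1}|_{\mathfrak s'}$. By adjunction and $W$-equivariance, we get a morphism from the left-hand side to the right-hand side. Its stalk at the image of $s$ is
$$(F^pH_S/F^{p+1}H_S)^\vee\to\Big(\bigoplus_{S'\supseteq S,\ \dim S'=p}\overline H_{S'}^\vee\Big)^{W_S}.$$
This is the transpose of the isomorphism of Theorem 3.5 for the datum of $S$. ∎

Suppose that $k=\mathbb F_q$, and fix a non-trivial additive character $\psi$. A tuple $\lambda=(\lambda_i)$ in $k$ defines a function $\lambda(\xi)=\sum_i\lambda_i\mathrm{Tr}(\bar\xi_i)$ on $\mathfrak c$, which is linear on $\mathfrak t$. Let $\mathcal L_\psi(\lambda)$ be the associated Artin–Schreier sheaf.

**Corollary 3.7.** *There is a spectral sequence*
$$E_2=\Big(\bigoplus_{S:\ \lambda|_{\mathfrak s}=0}\overline H_S^\vee\otimes\mathbb L^{\dim S}\Big)^W\Longrightarrow\mathrm H_c^\bullet(\mathfrak I,\mathcal L_\psi(\lambda)),$$
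*in which the flats of dimension $p$ make up the column $2p$.*

*Proof.* We use the Leray spectral sequence of $\chi$. The group $\mathrm H_c^\bullet(\mathfrak s,\mathcal L_\psi(\lambda))$ equals $\mathbb L^{\dim S}$ if $\lambda|_{\mathfrak s}=0$, and it vanishes otherwise. So the $p$-th graded piece in Proposition 3.6, twisted by $\mathcal L_\psi(\lambda)$, has compactly supported cohomology only in degree $2p$. All connecting maps vanish by parity, which gives $E_2$. ∎

**Example 3.8.** This spectral sequence need not degenerate, even for $\lambda=0$. Let $G=\mathrm{GL}_2$ act on pairs $(v,f)$ of a non-zero vector and a non-zero covector. Then $\mathfrak I$ is a line bundle over $[Y/G]$, so it is smooth of dimension $1$. Since $Y$ has a complement of codimension $2$ in a vector space, $\mathrm H^1(\mathfrak I)=0$, and so $\mathrm H^1_c(\mathfrak I)=0$ by duality.

On the other hand, $Y^T$ is empty, and the flat $S=\{\mathrm{diag}(1,*)\}$ has $\mathfrak N_S=\mathbb G_m\times\mathrm B\mathbb G_m$. This flat contributes a class of total degree $1$ to $E_2$.

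## 4 BPS cohomology and absolutely indecomposable representations

### 4.1 The PBW theorem

*Proof of Theorem 1.1.* For $\mathbf r\neq0$, consider the datum $(G_{\mathbf r},E_{\mathbf r},Y_{\mathbf r},\Phi)$, where $\Phi$ consists of all differences of two distinct coordinates of $T$. A subset of $\Phi$ is a graph on the set of coordinates. Its rank over any field is the number of vertices minus the number of components. So the rank condition holds in every characteristic.

Flats of dimension $p$ correspond to partitions of the coordinates into $p$ blocks. In particular, $S_0$ is the group of scalars. Write $H_{\mathbf r}$, $\overline H_{\mathbf r}$ and $\mathrm{BPS}_{\mathbf r}$ for the spaces attached to $S_0$.

Suppose that the blocks of $S$ have ranks $\mathbf r^1,\dots,\mathbf r^p$. By Definition 2.1, the datum of $S$ is the product of the data in ranks $\mathbf r^1,\dots,\mathbf r^p$. So $\mathcal K_S$ is an external product, and $H_S=\bigotimes_jH_{\mathbf r^j}$. By Proposition 3.2(3), each $m_S^{S'}$ is a tensor product of specialization maps, one for each block of $S$. Consequently $\overline H_S=\bigotimes_j\overline H_{\mathbf r^j}$.

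Define the product $H_{\mathbf r}\otimes H_{\mathbf r'}\to H_{\mathbf r+\mathbf r'}$ to be $m_{S_0}^S$, where $S$ has two blocks of ranks $\mathbf r$ and $\mathbf r'$. The unit spans the rank zero part of $\mathcal H$. The equivariance in Proposition 3.2(2) shows that the product is independent of the choice of $S$ and is supercommutative. The transitivity shows that it is associative, and that every $m_{S_0}^S$ is an iterated product. Therefore
$$F^pH_{\mathbf r}=(\mathcal H_+^p)_{\mathbf r},\qquad\overline H_{\mathbf r}=(\mathcal H_+/\mathcal H_+^2)_{\mathbf r}.$$

The $W$-orbits of ordered partitions correspond to ordered decompositions $\mathbf r=\mathbf r^1+\dots+\mathbf r^p$. Their stabilizers $W_S$ act trivially on $\overline H_S$. Forgetting the order amounts to taking $\mathfrak S_p$-coinvariants. So Theorem 3.5 says that multiplication is an isomorphism
$$\mathrm{Sym}^p(\mathcal H_+/\mathcal H_+^2)\xrightarrow{\ \sim\ }\mathcal H_+^p/\mathcal H_+^{p+1}.$$
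The filtration is finite in each rank. Hence any graded complement of $\mathcal H_+^2$ in $\mathcal H_+$ generates $\mathcal H$ freely. Lemma 3.4(2) describes the generators.

Finally, let $k=\mathbb F_q$, and let $b_{\mathbf r}$ be the sequence of alternating traces of the powers of Frobenius on $\mathrm{BPS}_{\mathbf r}$. Fix an isomorphism $\mathbb E\simeq\mathbb C$. As the $\mathrm{BPS}_{\mathbf r}$ are finite-dimensional, all traces below converge absolutely. Taking traces turns $\mathrm{Sym}$ into $\mathrm{Exp}$, and $\mathrm H_c^\bullet(\mathrm B\mathbb G_m)$ into $1/(q-1)$. The trace formula for quotient stacks [Beh03] gives
$$\sum_{\mathbf r}\#\mathfrak N_{\mathbf r}\cdot t^{\mathbf r}=\mathrm{Exp}\Big(\sum_{\mathbf r\ne0}\frac{b_{\mathbf r}}{q-1}\,t^{\mathbf r}\Big).$$
Since $\mathrm{Exp}$ is injective, comparison with (2) yields $b_{\mathbf r}=A_{\mathbf r}$. ∎

For a flat with blocks of ranks $\mathbf r^j$, the condition $\lambda|_{\mathfrak s}=0$ means that $\lambda\cdot\mathbf r^j=0$ for all $j$. So for a linear moduli problem, Corollary 3.7 reads
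$$\mathrm{Sym}\Big(\bigoplus_{\mathbf r\ne0,\ \lambda\cdot\mathbf r=0}\mathrm{BPS}_{\mathbf r}\otimes\mathbb L\otimes\mathrm H_c^\bullet(\mathrm B\mathbb G_m)\Big)\Longrightarrow\bigoplus_{\mathbf r}\mathrm H_c^\bullet(\mathfrak I_{\mathbf r},\mathcal L_\psi(\lambda)).\tag{4}$$

### 4.2 Fibers of moment maps

*Proof of Theorem 1.2.* Here $Y=Y_{\mathbf r}$ is a vector space, and $\dim G_{\mathbf r}-\dim Y=\alpha\langle\mathbf r,\mathbf r\rangle$. The moment map on $Y\times Y^*$ is defined by $\langle\mu(y,y^*),\xi\rangle=\langle y^*,\xi\cdot y\rangle$. As in [Ver23], we identify $\mathfrak g^*$ with $\mathfrak g$ using the coefficient of $t^{\alpha-1}$ in the trace form. Then $t^{\alpha-1}\lambda$ is the linear form $\xi\mapsto\lambda(\xi)$ of Section 3.4.

On $[(\mathfrak g\times Y\times Y^*)/G_{\mathbf r}]$, consider the function $f=\lambda(\xi)-\langle y^*,\xi\cdot y\rangle$. It is linear in $\xi$ and affine in $y^*$. Integrating $\mathcal L_\psi(f)$ first along $\mathfrak g$, or first along $Y^*$, we find
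$$\mathrm H_c^\bullet(\mathfrak M_{\mathbf r}^\lambda)\otimes\mathbb L^{\dim G_{\mathbf r}}\simeq\mathrm H_c^\bullet(\mathfrak I_{\mathbf r},\mathcal L_\psi(\lambda))\otimes\mathbb L^{\dim Y}.$$
So (4) is the spectral sequence in part 2. Its differentials commute with Frobenius and raise the total degree by one. They therefore vanish when $E_2$ is pure.

Under the hypothesis of part 1, only the flat $S_0$ contributes in rank $\mathbf r$. The spectral sequence then has a single column, which proves part 1. ∎

## 5 Positivity and purity

Throughout this section, $k=\mathbb F_q$.

**Corollary 5.1.** *Suppose that $\mathrm H_c^\bullet(\mathfrak N_{\mathbf r'})$ is pure Tate for all $\mathbf r'\le\mathbf r$. Then $\mathrm{BPS}_{\mathbf r}$ and $\mathrm H_c^\bullet(\mathfrak I_{\mathbf r})$ are pure Tate, and*
$$A_{\mathbf r}=\sum_j\dim\mathrm{BPS}_{\mathbf r}^{2j}\cdot q^j\in\mathbb Z_{\ge0}[q].$$

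*Proof.* By Theorem 1.1, $\mathrm{BPS}_{\mathbf r'}\otimes\mathbb L^{-1}$ is a submodule of $\mathrm H_c^\bullet(\mathfrak N_{\mathbf r'})$, so it is pure Tate. The claim for $\mathfrak I_{\mathbf r}$ follows from (4), and the formula follows from Theorem 1.1. No negative powers of $q$ occur, since $A_{\mathbf r}(q^n)$ is an integer for every $n$. ∎

To prove Theorem 1.3, it remains to show that $\mathfrak N_{\mathbf r}$ is pure Tate in each case. The arguments below compute its Betti numbers from combinatorial data which do not involve $k$. By Theorem 1.1, the Betti numbers of $\mathrm{BPS}_{\mathbf r}$ are then independent of $k$ as well.

### 5.1 Hereditary categories

**Proposition 5.2.** *Consider a linear moduli problem with all $R_i=k$. Suppose that its objects over $\bar k$ are closed under kernels, cokernels and extensions in the category of representations of $Q$. If every $\mathrm H_c^\bullet([Y_{\mathbf d}/G_{\mathbf d}])$ is pure Tate, then so is every $\mathrm H_c^\bullet(\mathfrak N_{\mathbf d})$.*

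*Proof.* Following [Hua00, Sch16], we stratify by the Jordan type of $\xi$. Let $\mathbf d^{(n)}$ count the blocks of size $n$ at each vertex. The corresponding stratum is $[(Y_{\mathbf d}\cap E_{\mathbf d}^\xi)/C]$. Here $E^\xi_{\mathbf d}$ is the space of representations commuting with $\xi$, and the centralizer $C$ of $\xi$ has Levi factor $\prod_nG_{\mathbf d^{(n)}}$.

To $M\in E_{\mathbf d}^\xi$, attach the representations
$$M^{(n)}=(\ker\xi\cap\operatorname{Im}\xi^{n-1})/(\ker\xi\cap\operatorname{Im}\xi^n).$$
This is an equivariant linear map $E_{\mathbf d}^\xi\to\prod_nE_{\mathbf d^{(n)}}$. It is surjective, with section $(M^{(n)})\mapsto\bigoplus_nM^{(n)}\otimes k[z]/(z^n)$.

If $M$ is an object of the moduli problem, then so are the $M^{(n)}$, by closure under kernels and cokernels. The converse holds because $\ker\xi^j/\ker\xi^{j-1}\simeq\ker\xi\cap\operatorname{Im}\xi^{j-1}$, so that $M$ is an iterated extension of the $M^{(n)}$.

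Thus $Y_{\mathbf d}\cap E_{\mathbf d}^\xi$ is a vector bundle over $\prod_nY_{\mathbf d^{(n)}}$. By (E1), the cohomology of the stratum is $\bigotimes_n\mathrm H_c^\bullet([Y_{\mathbf d^{(n)}}/G_{\mathbf d^{(n)}}])$, up to a power of $\mathbb L$. ∎

Taking $Y_{\mathbf d}=E_{\mathbf d}$ already proves Kac's positivity conjecture.

*Proof of Theorem 1.3(1).* Semistable representations of a fixed slope, together with $0$, are closed under kernels, cokernels and extensions. The Harder–Narasimhan stratification of $E_{\mathbf d}$ [Rei03] is equivariantly perfect, by the argument of Atiyah–Bott and Kirwan [Kir84]. Indeed, each stratum is smooth, and a central torus of the corresponding Levi subgroup acts on its normal bundle with non-zero weights, so the Gysin maps are injective.

Hence $\mathrm H^\bullet(\mathrm BG_{\mathbf d})$ surjects onto the cohomology of the semistable stack, whose Betti numbers are given by the Harder–Narasimhan recursion. By Poincaré duality, Proposition 5.2 applies. ∎

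### 5.2 Higher depth

The next lemma is a variant of the contraction-deletion stratifications of [AMRV22, Ver23].

Let $J$ be a finite set and $T_J=\mathbb G_m^J$, with coordinate characters $\epsilon_j$. Let $\Xi$ be either $\mathcal O_M^J$ or $(t\mathcal O_M)^J$, with trivial $T_J$-action. Let $(w_e)_{e\in\mathcal E}$ be a finite family of characters of the form $0$, $\pm\epsilon_j$ or $\epsilon_j-\epsilon_{j'}$. We also view them as linear maps $\Xi\to\mathcal O_M$. The torus $T_J$ acts on $\mathbb A^{\mathcal E}$ with weights $w_e$.

**Lemma 5.3.** *For any integers $0\le c_e\le M$, let*
$$Z=\{(\xi,x)\in\Xi\times\mathbb A^{\mathcal E}:\ \text{for all }e,\ \ x_e\neq0\Rightarrow w_e(\xi)\equiv0\bmod t^{c_e}\}.$$
*Then $\mathrm H_c^\bullet([Z/T_J])$ is pure Tate.*

*Proof.* The $w_e$ are the edges of a graph on $J\sqcup\{*\}$. So every linearly independent subfamily is part of a basis of $\mathbb Z^J$.

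Order $\mathcal E$ so that $c_e$ is non-increasing. Given $x$, run through $\mathcal E$ and select $e$ when $x_e\ne0$ and $w_e$ is independent of the weights already selected. This sequence of open-closed decompositions stratifies $Z$ according to the selected set $\tau$.

On the stratum of $\tau$, the coordinates $x_e$ with $e\in\tau$ are non-zero. For $e\notin\tau$, the coordinate $x_e$ vanishes unless $w_e$ is an integer combination of the $w_f$ with $f\in\tau$ and $f<e$. In that case $c_f\ge c_e$ for these $f$, so the congruence attached to $e$ follows from theirs, and $x_e$ is free.

The stratum is therefore the product of $\mathbb G_m^\tau$ and a linear representation of $T_J$. The map $T_J\to\mathbb G_m^\tau$ is surjective, and its kernel is a torus $T'$. So the quotient of the stratum is a vector bundle over $\mathrm BT'$. ∎

*Proof of Theorem 1.3(2).* Remove the vertices of rank zero, and let $J$ be the set of vertices with $m_j>1$. Stratify $\mathfrak N_{\mathbf r}$ by the Jordan types of the $\xi_i$ for $i\notin J$. Fix such a tuple $(\xi_i)_{i\notin J}$, with centralizer $C$.

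By (E1), we may replace the stratum by $[(E'\times Z)/(C\times T_J)]$. Here $E'$ is the vector space of arrows between vertices outside $J$ that commute with $\xi$. The variety $Z$ parametrizes the $\xi_j\in t\mathcal O_{m_j}$ for $j\in J$, together with the arrows having an end in $J$.

Since $C$ is connected, the direct images along the map to $\mathrm BC$ have constant cohomology sheaves. Moreover, $\mathrm H_c^\bullet(\mathrm BC)$ is pure Tate. By the Leray spectral sequence, it suffices to show that $\mathrm H_c^\bullet([Z/T_J])$ is pure Tate.

There are two kinds of arrows in $Z$.

* An arrow between $j,j'\in J$ is an element $x=\sum_lx_lt^l\in\mathcal O_m$ with $(\xi_j-\xi_{j'})x=0$, where $m=m_j=m_{j'}$. Equivalently, $x_l\neq0$ implies $\xi_j\equiv\xi_{j'}\bmod t^{m-l}$, for every $l$.
* An arrow from $i\notin J$ to $j\in J$ consists of one element $x\in\mathcal O_{m_j}$ for each Jordan block of $\xi_i$. If the block has size $n$, the equation is $\xi_j^nx=0$. Equivalently, $x_l\neq0$ implies $\xi_j\equiv0\bmod t^{\lceil(m_j-l)/n\rceil}$, for every $l$. Arrows from $j$ to $i$ have the same description, since $\mathcal O_{m_j}$ and $k[z]/(z^n)$ are self-dual.

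Finally, lift all the $\xi_j$ to $t\mathcal O_M$, where $M=\max_jm_j$. This multiplies $Z$ by an affine space and puts it in the form of Lemma 5.3. ∎

*Proof of Theorem 1.3(3).* Write $\xi=\nu+t\xi_1$ and $y=y_0+ty_1$. The equations of $\mathfrak N_{\mathbf r}$ say that $\nu$ is nilpotent, $\nu\cdot y_0=0$ and $\xi_1\cdot y_0+\nu\cdot y_1=0$.

Stratify by the set $J$ of vertices where $\nu_j\ne0$, and fix $\nu$ in the corresponding orbit. View $V_i=k^{r_i}$ as a $k[z]$-module through $\nu_i$. Then $V_j=k[z]/(z^2)$ for $j\in J$, and $z$ acts by zero on the other $V_i$. The stabilizer of $\nu$ in $G_{\mathbf r}$ has Levi factor $G'\times T_J$, where $G'=\prod_{i\notin J}\mathrm{GL}(r_i,k)$.

For any two vertices $i,j$, the kernel and cokernel of $\nu$ acting on $\mathrm{Hom}_k(V_i,V_j)$ are $\mathrm{Hom}_{k[z]}(V_i,V_j)$ and $\mathrm{Ext}^1_{k[z]}(V_i,V_j)$. Forget $y_1$, and replace $\xi_1$ by its class $\eta\in\bigoplus_i\mathrm{Ext}^1_{k[z]}(V_i,V_i)$. This is an equivariant affine fibration onto the variety of pairs $(\eta,y_0)$, with $y_0$ linear over $k[z]$, such that
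$$\eta_j\,y_{0,a}=y_{0,a}\,\eta_i\quad\text{in }\mathrm{Ext}^1_{k[z]}(V_i,V_j)\qquad\text{for every arrow }a:i\to j.$$

For $j\in J$, identify $\eta_j$ with $\mathrm{Tr}(\eta_j\nu_j)+\mathrm{Tr}(\eta_j)z\in k[z]/(z^2)$. The equations are then as follows.

* If $i,j\notin J$, the equation is the depth one equation $\eta_jy_{0,a}=y_{0,a}\eta_i$.
* If $i,j\in J$, then $y_{0,a}\in k[z]/(z^2)$, and the equation is $(\eta_j-\eta_i)y_{0,a}=0$.
* If $i\notin J$ and $j\in J$, then $y_{0,a}$ maps $V_i$ to $zV_j$, and $\mathrm{Ext}^1_{k[z]}(V_i,V_j)=\mathrm{Hom}_k(V_i,V_j/zV_j)$. So $y_{0,a}\eta_i$ vanishes in this group, and the equation says that $y_{0,a}=0$ or $\eta_j\equiv0\bmod z$.
* The case $i\in J$, $j\notin J$ is dual to the previous one.

By (E1), we may thus replace the stratum by $[(X'\times Z)/(G'\times T_J)]$. Here $[X'/G']$ is the stack $\mathfrak I$ of the full subquiver on $Q_0\setminus J$ in depth one, and $Z$ is as in Lemma 5.3, with $M=2$.

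The base $[X'/G']$ is pure Tate by Proposition 5.2 and Corollary 5.1. The fiber $[Z/T_J]$ is pure Tate by Lemma 5.3. The fibration is pulled back from $\mathrm BG'$ and $G'$ is connected, so its cohomology sheaves are constant. The Leray spectral sequence concludes the proof. ∎

## References

[AMRV22] T. Abdelgadir, A. Mellit, F. Rodriguez-Villegas, *The Tutte polynomial and toric Nakajima quiver varieties*, Proc. Roy. Soc. Edinburgh Sect. A 152 (2022).

[BDIKP25] C. Bu, B. Davison, A. Ibáñez Núñez, T. Kinjo, T. Pădurariu, *Cohomology of symmetric stacks*, arXiv:2502.04253.

[Beh03] K. Behrend, *Derived ℓ-adic categories for algebraic stacks*, Mem. Amer. Math. Soc. 163 (2003).

[Cao26] Y. Cao, *Injectivity of specialization maps in critical cohomology*, arXiv:2610.11565.

[CBVB04] W. Crawley-Boevey, M. Van den Bergh, *Absolutely indecomposable representations and Kac-Moody Lie algebras*, Invent. Math. 155 (2004).

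[Che20] H. Chen, *Equivariant localization and completion in cyclic homology and derived loop spaces*, Adv. Math. 364 (2020).

[Dav18] B. Davison, *Purity of critical cohomology and Kac's conjecture*, Math. Res. Lett. 25 (2018).

[Dav23] B. Davison, *The integrality conjecture and the cohomology of preprojective stacks*, J. Reine Angew. Math. 804 (2023).

[DHKSV26] B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann, E. Vasserot, *Hecke operators on symplectic surfaces and χ-independence*, arXiv:2607.01355.

[DM20] B. Davison, S. Meinhardt, *Cohomological Donaldson-Thomas theory of a quiver with potential, and quantum enveloping algebras*, Invent. Math. 221 (2020).

[Efi12] A. Efimov, *Cohomological Hall algebra of a symmetric quiver*, Compos. Math. 148 (2012).

[EG98] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).

[Fei26] J. Fei, *Ramified convolution and monodromy bases for symmetrizable Kac–Moody algebras*, arXiv:2610.29051.

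[GLS17] C. Geiss, B. Leclerc, J. Schröer, *Quivers with relations for symmetrizable Cartan matrices I: Foundations*, Invent. Math. 209 (2017).

[Gro17] P. Gross, *Tensor generators on schemes and stacks*, Algebr. Geom. 4 (2017).

[Hen24] L. Hennecart, *Cohomological integrality for symmetric quotient stacks*, arXiv:2408.15786.

[HJV26] V. Hoskins, J. Jackson, T. Vernet, *Nilpotent quiver varieties with multiplicities and symmetrisable crystals*, arXiv:2607.17301.

[HLRV13] T. Hausel, E. Letellier, F. Rodriguez-Villegas, *Positivity for Kac polynomials and DT-invariants of quivers*, Ann. of Math. 177 (2013).

[HLRV24] T. Hausel, E. Letellier, F. Rodriguez-Villegas, *Locally free representations of quivers over commutative Frobenius algebras*, Selecta Math. 30 (2024).

[Hua00] J. Hua, *Counting representations of quivers over finite fields*, J. Algebra 226 (2000).

[JN26] S. Jindal, A. Neguț, *The loop-nilpotent cohomological Hall algebra*, arXiv:2607.23544.

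[Kac83] V. Kac, *Root systems, representations of quivers and invariant theory*, Lecture Notes in Math. 996 (1983).

[Kir84] F. Kirwan, *Cohomology of quotients in symplectic and algebraic geometry*, Princeton University Press, 1984.

[KV23] M. Kapranov, E. Vasserot, *The cohomological Hall algebra of a surface and factorization cohomology*, J. Eur. Math. Soc. 25 (2023).

[Moz19] S. Mozgovoy, *Commuting matrices and volumes of linear stacks*, arXiv:1901.00690.

[Qui71] D. Quillen, *The spectrum of an equivariant cohomology ring I, II*, Ann. of Math. 94 (1971).

[Rei03] M. Reineke, *The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003).

[Sch16] O. Schiffmann, *Indecomposable vector bundles and stable Higgs bundles over smooth projective curves*, Ann. of Math. 183 (2016).

[Tot04] B. Totaro, *The resolution property for schemes and stacks*, J. Reine Angew. Math. 577 (2004).

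[Ver23] T. Vernet, *Positivity for toric Kac polynomials in higher depth*, arXiv:2310.02912.

[Ver24] T. Vernet, *Counting representations of quivers with multiplicities*, PhD thesis, arXiv:2405.14914.

[Yam10] D. Yamakawa, *Quiver varieties with multiplicities, Weyl groups of non-symmetric Kac-Moody algebras, and Painlevé equations*, SIGMA 6 (2010).
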